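\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[KMS weights]{KMS weights on crossed products by locally compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

When a flow on a crossed product $A\rtimes G$ respects the way the algebra is built, one expects its equilibrium states to be governed by data on $A$. For discrete groups and \'etale groupoids this has been confirmed many times: by Neshveyev for groupoid algebras, \cite{N,N2}, by Ursu for traces on crossed products, \cite{U}, and for Fell bundles and for weights in \cite{AS,HH,Ch}. A particularly explicit answer is due to Christensen and Thomsen. For a countable abelian group acting on a separable unital algebra they show in \cite[Theorem 6.4]{CT} that an extremal KMS state amounts to an extremal conformal trace $\tau$ on $A$ together with a character of the annihilator of the Connes spectrum of the action on $\pi_\tau(A)''$. When $G$ is not discrete the crossed product has no unit, and the natural objects are KMS weights. Here the general results we know of concern weights that are fixed or scaled by the dual action, \cite{P,KK}, \cite[Section 7.2]{Th}, or give conditions of Rokhlin type under which all traces are fixed, \cite{CNS}.

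In this paper we classify all extremal KMS weights on the crossed product of an arbitrary $C^*$-algebra by an arbitrary locally compact abelian group. There are no countability assumptions, and the flow is allowed to move $A$; up to stabilization every flow commuting with the dual action is covered. The result, Theorem \ref{main}, is that the extremal rays correspond bijectively to pairs $(\pi,\xi)$, where $\pi$ is a representation of $A$ carrying an ergodic conformal weight of a kind we specify, and $\xi$ is a character of the annihilator of its Connes spectrum. It contains the theorem of Christensen and Thomsen, and for $G=\mathbb R$ it lists all extremal traces on the crossed product by a flow. Two things are new compared with the discrete case. The conformal weight may be infinite on every non-zero positive element of $A$, and its modular group may be shifted by a one-parameter subgroup of $G$, like the chemical potential of \cite{AHKT}. See Section \ref{sec5}.

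The proof in \cite{CT} starts by restricting a state to $A$, which is no longer possible. We replace that step by a theorem which identifies the stabilizer of an extremal ray of KMS weights under any locally compact group of symmetries. See Section \ref{sec4}. It is a non-commutative relative of the description of ergodic invariant Radon measures for skew products by Aaronson, Nakada, Sarig and Solomyak, \cite{ANSS}, Sarig, \cite{Sa}, and Raugi, \cite{Ra}. The use of the Connes spectrum and of invariant implementing unitaries is taken from \cite{CT}, and induction from a subgroup which acts by inner automorphisms goes back to Green, \cite{G}, and Olesen and Pedersen, \cite{OP}. The part of it we need is in Section \ref{sec3}. One would like the same description for all locally compact groups. The last example shows that it is false already for a compact group with an abelian subgroup of index two, and we offer no substitute in that case.

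\section{The setting}\label{sec2}

Weights on $C^*$-algebras are lower semi-continuous. A weight $\psi$ on $B$ is \emph{densely defined} when the left ideal $\mathfrak n_\psi=\{b:\psi(b^*b)<\infty\}$ is dense, or equivalently when the positive elements of finite weight span a dense subspace. Let $\alpha$ be a flow on $B$, let $\beta\in\mathbb R$, and set $\kappa_t=\alpha_{-\beta t}$. A \emph{$\beta$-KMS weight} for $\alpha$ is a non-zero densely defined $\kappa$-invariant weight $\psi$ such that
$$\psi(b^*b)=\psi\left(\kappa_{i/2}(b)\kappa_{i/2}(b)^*\right)$$
for all $\kappa$-analytic $b$. We also call $\psi$ a KMS weight with modular flow $\kappa$. Thus a $0$-KMS weight is a trace, and as in \cite{CT} it need not be $\alpha$-invariant. The weight $\psi$ is \emph{extremal} when every KMS weight $\psi'\leq\psi$ lies on the ray $\mathbb R_+\psi$.

A weight on a von Neumann algebra is normal, semi-finite and faithful unless otherwise stated. We use the following facts from modular theory, cf. \cite{St,Ta}.
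\begin{itemize}
\item Every unitary cocycle for $\sigma^\Psi$ equals $(D\Psi':D\Psi)$ for a unique weight $\Psi'$, and $(D\Psi\circ\Ad U:D\Psi)_t=U^*\sigma^\Psi_t(U)$ for a unitary $U$. Two weights with the same modular group differ by a positive non-singular operator affiliated with the center.
\item If $\Psi$ is semi-finite on a $\sigma^\Psi$-invariant subalgebra, the modular group of the restriction is the restriction of $\sigma^\Psi$.
\item If $T$ is a normal faithful semi-finite operator valued weight, then $\sigma^{\varphi\circ T}$ extends $\sigma^\varphi$ and $(D\varphi_1\circ T:D\varphi_2\circ T)=(D\varphi_1:D\varphi_2)$.
\end{itemize}

A \emph{$\kappa$-pair} $(\rho,\Psi)$ consists of a non-degenerate $*$-homomorphism $\rho$ from $B$ into a non-zero von Neumann algebra $P$ and a weight $\Psi$ on $P$ with $\sigma^\Psi_t\circ\rho=\rho\circ\kappa_t$. Then
\begin{equation}\label{right}
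\Psi\left(\rho(c)^*x\rho(c)\right)\leq\|\kappa_{i/2}(c)\|^2\,\Psi(x)
\end{equation}
for $x\in P_+$ and $\kappa$-analytic $c\in B$. The pair is \emph{proper} when $\Psi\circ\rho$ is densely defined, and then $\Psi\circ\rho$ is a KMS weight with modular flow $\kappa$. Conversely, let $\psi$ be such a weight, with GNS map $\Lambda_\psi$ and GNS representation $\pi_\psi$. Then $\Lambda_\psi$ is closed, and there is a weight $\overline\psi$ on $N_\psi=\pi_\psi(B)''$ such that $(\pi_\psi,\overline\psi)$ is a $\kappa$-pair and $\psi=\overline\psi\circ\pi_\psi$, cf. \cite{KV,Th}. The next lemma is well known.

\begin{lemma}\label{basic}
Let $(\rho,\Psi)$ be a proper $\kappa$-pair with $\rho(B)$ $\sigma$-weakly dense in $P$, and set $\psi=\Psi\circ\rho$.
\begin{itemize}
\item[a)] There is an isomorphism $P\to N_\psi$ taking $(\rho,\Psi)$ to $(\pi_\psi,\overline\psi)$.
\item[b)] $\psi$ is extremal if and only if $P$ is a factor.
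\end{itemize}
Two extremal KMS weights whose GNS representations are not disjoint are proportional.
\end{lemma}
\begin{proof}
Let $I\subseteq\mathfrak n_\psi$ be a dense left ideal which is stable under right multiplication by analytic elements. The closure of $\Lambda_\Psi(\rho(I))$ is invariant under $P$ and $P'$, so it is the range of a central projection $z$. Since $(1-z)\rho(I)=0$ we have $z=1$. By \eqref{right} we can take $I=\mathfrak n_\psi$, and this identifies $\rho$ with $\pi_\psi$. The weights $\Psi$ and $\overline\psi$ have the same modular group and agree on $\rho(B)$, so they are equal by the Pedersen--Takesaki theorem.

For a non-trivial central projection $z$ the KMS weight $\Psi(z\rho(\cdot))\leq\psi$ is not proportional to $\psi$. If $P$ is a factor and $\psi'\leq\psi$, the first step, applied to $\psi'$ and $I=\mathfrak n_\psi$, shows that the bounded intertwiner $\Lambda_\psi(b)\mapsto\Lambda_{\psi'}(b)$ has dense range. Hence $\pi_{\psi'}$ is quasi-equivalent to $\pi_\psi$. Now b) and the last statement follow because weights on a factor with the same modular group are proportional.
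\end{proof}

\begin{lemma}\label{perturb}
Let $(\rho,\Psi)$ be a $\kappa$-pair and $v$ a strictly continuous unitary $\kappa$-cocycle in $M(B)$. Set $\kappa'_t=\Ad v_t\circ\kappa_t$ and define $\Psi'$ by $(D\Psi':D\Psi)_t=\rho(v_t)$. Then $(\rho,\Psi')$ is a $\kappa'$-pair, and it is proper if and only if $(\rho,\Psi)$ is.
\end{lemma}
\begin{proof}
The first statement is clear. The balanced weight $\Psi\oplus\Psi'$ on $M_2(P)$ forms a pair with $\rho\otimes\id$ for the flow $\Ad\operatorname{diag}(1,v_t)\circ(\kappa_t\otimes\id)$ on $M_2(B)$. The elements $c\in B$ for which $c\otimes e_{12}$ is analytic are dense. For such $c$ and $b\in\mathfrak n_{\Psi\circ\rho}$, \eqref{right} applied to $(b\otimes e_{11})(c\otimes e_{12})$ gives $bc\in\mathfrak n_{\Psi'\circ\rho}$. This proves one implication, and the other follows by symmetry.
\end{proof}

\section{Weights on $A\rtimes G$ and weights on $A\rtimes H$}\label{sec3}

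Let $\gamma$ be an action of a locally compact abelian group $G$ on a $C^*$-algebra $A$, and set $B=A\rtimes_\gamma G$. We identify $f\in C_c(G,A)$ with $\int f(g)u_g\,dg$, where the $u_g\in M(B)$ are the canonical unitaries. The dual action is given by $\widehat\gamma_p(u_g)=\langle p,g\rangle u_g$. Let $H\subseteq G$ be a closed subgroup and set $L=H^\perp$. The Haar measures on $G$, $H$ and $G/H$ satisfy Weil's formula, and $L=\widehat{G/H}$ has the dual measure. We consider $A\rtimes H$ as a subalgebra of $M(B)$.

By \cite{G}, the formula $\langle f_1,f_2\rangle=(f_1^*f_2)|_H$ makes the completion of $C_c(G,A)$ a full Hilbert $A\rtimes H$-module, on which $B$ acts non-degenerately by convolution. In particular, $R_f(b)=\langle f,bf\rangle$ is a bounded positive map $B\to A\rtimes H$.

In this section $\rho=\pi\times U$ is a non-degenerate $*$-homomorphism from $B$ into a von Neumann algebra $N$, and $\delta$ is a continuous action of $L$ on $N$ with $\delta_l\circ\rho=\rho\circ\widehat\gamma_l$. The fixed point algebra $N^\delta$ contains $\pi(A)$ and $U_H$, and it is invariant under $\Ad U$. The formula
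$$T(x)=\int_L\delta_l(x)\,dl$$
defines a normal faithful operator valued weight from $N$ to $N^\delta$ which commutes with $\Ad U$.

\begin{lemma}\label{poisson}
The map $T$ is semi-finite, and
\begin{equation}\label{TR}
T(\rho(f^*bf))=\rho(R_f(b)),\qquad f\in C_c(G,A),\ b\in B_+ .
\end{equation}
If $\rho(B)$ is $\sigma$-weakly dense in $N$, then $N^\delta=(\pi(A)\cup U_H)''$.
\end{lemma}
\begin{proof}
Let $F:G\to N^\delta$ be $\sigma$-weakly continuous with compact support, and assume that $y=\int_GF(g)U_g\,dg$ is positive. For $\omega\in N_*^+$ the function $g\mapsto\int_H\omega(F(g+h)U_{g+h})\,dh$ lies in $C_c(G/H)$, and its Fourier transform $l\mapsto\omega(\delta_l(y))$ is non-negative. Fourier inversion therefore applies and gives
\begin{equation}\label{Psum}
T(y)=\int_HF(h)U_h\,dh .
\end{equation}
So $T(\rho(f^*f))$ is bounded, and $T$ is semi-finite. Both sides of \eqref{TR} are then norm continuous in $b$, and by \eqref{Psum} they agree when $b=f_1^*f_1$ with $f_1\in C_c(G,A)$.

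Set $M_0=(\pi(A)\cup U_H)''$. Let $k\in C_c(G)_+$ and $U(k)=\int k(g)U_g\,dg$. The map $x\mapsto T(U(k)^*xU(k))$ is bounded and normal. By \eqref{Psum} it takes the $*$-algebra spanned by $M_0U_G$ into $M_0$, and hence it takes $N$ into $M_0$. For $x\in N^\delta_+$ we get from \eqref{Psum} that
$$T(U(k)^*xU(k))=\int_H\int_Gk(s)k(s+h)\,U_s^*xU_s\,U_h\,ds\,dh .$$
Normalize $k$ so that $\int_H\int_Gk(s)k(s+h)\,ds\,dh=1$ and let its support shrink to $0$. The right-hand side converges $\sigma$-weakly to $x$, so $x\in M_0$.
\end{proof}

Call a flow $\kappa$ on $B$ \emph{fiberwise} when $\kappa_t(f)(g)=\kappa_{t,g}(f(g))$ for $f\in C_c(G,A)$, where the $\kappa_{t,g}$ are linear isometries of $A$ depending point-norm continuously on $(t,g)$.

\begin{lemma}\label{finite}
Let $\varphi$ be a weight on $N^\delta$ such that $(\rho,\varphi\circ T)$ is a $\kappa$-pair for a fiberwise flow $\kappa$. The pair is proper if and only if $\varphi\circ\rho$ is densely defined on $A\rtimes H$.
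\end{lemma}
\begin{proof}
If $x\in A\rtimes H$ satisfies $\varphi(\rho(x^*x))<\infty$ and $f\in C_c(G,A)$, then
$$\varphi\circ T\left(\rho(fx)^*\rho(fx)\right)\leq\|T(\rho(f^*f))\|\,\varphi(\rho(x^*x))<\infty .$$
When such $x$ are dense, the products $fx$ span a dense subspace of $B$.

Assume conversely that the pair is proper. Let $J$ be the closure of $\{x\in(A\rtimes H)_+:\varphi(\rho(x))<\infty\}$. For $f\in C_c(G,A)$ the elements $f_n=\sqrt{n/\pi}\int e^{-nt^2}\kappa_t(f)\,dt$ are analytic, lie in $C_c(G,A)$, are supported in the support of $f$, and converge uniformly to $f$. By \eqref{right} and \eqref{TR}, $R_{f_n}(b)\in J$ when $b\in B_+$ has finite weight, and hence for all $b\in B_+$. Letting $b$ run through an approximate unit and then $n\to\infty$, we get $\langle f,f\rangle\in J$. These elements span a dense subspace of $A\rtimes H$.
\end{proof}

\section{Symmetries of extremal KMS weights}\label{sec4}

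In this section $B$ is any $C^*$-algebra and $\psi$ is a KMS weight with modular flow $\kappa$. Let $K$ be a locally compact group, not necessarily abelian, with left Haar measure $dp$, and let $\eta$ be an action of $K$ on $B$ which commutes with $\kappa$. Define
$$\rho_K:B\to N_\psi\vt L^\infty(K),\qquad\rho_K(b)(p)=\pi_\psi(\eta_p(b)),$$
and set $Q=\rho_K(B)''$. For a relatively compact Borel set $E\subseteq K$ of measure $|E|>0$, set
$$\psi_E(b)=\int_E\psi(\eta_p(b))\,dp=(\overline\psi\otimes1_E\,dp)(\rho_K(b)),\qquad b\in B_+ .$$
The two expressions agree because both are the supremum of $\int_E\omega(\pi_\psi(\eta_p(b)))\,dp$ over the directed set of normal positive functionals $\omega$ with $(1+\varepsilon)\omega\leq\overline\psi$ for some $\varepsilon>0$.

\begin{lemma}\label{average}
The weight $\psi_E$ is densely defined.
\end{lemma}
\begin{proof}
We may assume that $E$ is compact. Let $C=B\rtimes_\kappa\mathbb R$, with canonical unitaries $\lambda_t$, and extend $\eta$ to $C$ so that it fixes them. A $\kappa$-pair $(\rho,\Psi)$ in $P$ gives a $*$-homomorphism $\widetilde\rho:C\to P\rtimes_{\sigma^\Psi}\mathbb R$. The dual weight $\widetilde\Psi$ forms a pair with $\widetilde\rho$ for the fiberwise flow $\Ad\lambda_t$, and $(D\tr_\Psi:D\widetilde\Psi)_t=\widetilde\rho(\lambda_t)^*$ defines a trace $\tr_\Psi$. By Lemma \ref{finite}, with $G=\mathbb R$ and $H=0$, and Lemma \ref{perturb}, the pair $(\rho,\Psi)$ is proper if and only if $\tr_\Psi\circ\widetilde\rho$ is densely defined on $C$.

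For the pair $(\pi_\psi,\overline\psi)$ this gives a densely defined trace $\tau$ on $C$. For the pair $(1_E\rho_K,\overline\psi\otimes dp)$ in $N_\psi\vt L^\infty(E)$ the trace on $C$ is $\int_E\tau\circ\eta_p\,dp$, so we must show that this is densely defined. Let $z\in C_+$ and $\varepsilon>0$. If $z'\in C_+$ and $\|\eta_p(z)-z'\|<\varepsilon$, then $(\eta_p(z)-\varepsilon)_+=dz'd^*$ for a contraction $d$ by \cite[Lemma 2.2]{KR}, and hence
$$\tau\left(\eta_p((z-\varepsilon)_+)\right)\leq\tau(z').$$
As $z'$ runs through the positive elements of finite trace, the open sets $\{p:\|\eta_p(z)-z'\|<\varepsilon\}$ cover $E$. Thus $p\mapsto\tau(\eta_p((z-\varepsilon)_+))$ is bounded on $E$. The elements $(z-\varepsilon)_+$ are dense in $C_+$.
\end{proof}

\begin{lemma}\label{shrink}
Let $\psi'$ be another KMS weight with modular flow $\kappa$. Assume that every neighborhood of $1\in K$ contains a set $E$ with $\psi'_E\leq\psi_E$. Then $\psi'\leq4\psi$.
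\end{lemma}
\begin{proof}
Write $\|b\|_\psi=\psi(b^*b)^{1/2}$. Fix a compact neighborhood $V$ of $1$. By Lemma \ref{average} there is an approximate unit $\{a_j\}$ of positive contractions in $\mathfrak n_{\psi_{V^2}}$. Set
$$c_j=\frac1{|V|\sqrt\pi}\int_V\int_{\mathbb R}e^{-t^2}\eta_q(\kappa_t(a_j))\,dt\,dq .$$
Then $c_j$ is analytic, $\|\kappa_{i/2}(c_j)\|\leq e^{1/4}<2$, and $bc_j\to b$ for all $b\in B$. Since $\|\cdot\|_\psi$ is convex, lower semi-continuous and $\kappa$-invariant, we have for $p\in V$ that
$$\|\eta_p(c_j)\|_\psi\leq|V|^{-1}\int_V\|\eta_{pq}(a_j)\|_\psi\,dq\leq|V|^{-1/2}\psi_{V^2}(a_j^2)^{1/2}<\infty .$$
Let $b\in\mathfrak n_\psi$. By \eqref{right},
$$\|\eta_p(bc_j)\|_\psi\leq\|\eta_p(b)-b\|\,\|\eta_p(c_j)\|_\psi+2\|b\|_\psi ,$$
so $\limsup_{p\to1}\|\eta_p(bc_j)\|_\psi\leq2\|b\|_\psi$. Let $x=c_j^*b^*bc_j$ and let the sets $E$ shrink to $1$. Lower semi-continuity of $\psi'$ gives
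$$\psi'(x)\leq\liminf_E|E|^{-1}\psi'_E(x)\leq\limsup_E|E|^{-1}\psi_E(x)\leq4\psi(b^*b).$$
Taking the limit over $j$ we get $\psi'(b^*b)\leq4\psi(b^*b)$.
\end{proof}

\begin{thm}\label{stab}
Assume that $\psi$ is extremal. Then $L_\psi=\{l\in K:\psi\circ\eta_l\in\mathbb R_+\psi\}$ is a closed subgroup, and the center of $Q$ is $1\otimes L^\infty(L_\psi\backslash K)$.
\end{thm}
\begin{proof}
A partition of unity argument shows that $Q$ and $1\otimes L^\infty(K)$ generate $N_\psi\vt L^\infty(K)$. Since $N_\psi$ is a factor, the center $Z(Q)$ lies in $1\otimes L^\infty(K)$. It is invariant under right translations because $Q$ is. By \cite{TT} it is therefore the algebra $1\otimes L^\infty(L\backslash K)$ of functions invariant under left translation by $L$, where $L$ is the closed subgroup of all elements whose left translations fix $Z(Q)$ pointwise.

If $l\in L_\psi$, then $\eta_l$ extends to an automorphism $\delta_l$ of $N_\psi$. On $Q$ the map $\delta_l\otimes\id$ agrees with $x\mapsto x(l\,\cdot)$. Hence $l\in L$.

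Let $l\in L$, and let $W$ be a compact neighborhood of $1$. Let $s$ be the smallest projection in $Z(Q)$ above $1\otimes1_W$. As left translation by $l$ fixes $Z(Q)$, it is also the smallest one above $1\otimes1_{lW}$. The restrictions $\Psi_1$ and $\Psi_2$ of $\overline\psi\otimes1_W\,dp$ and $\overline\psi\otimes1_{lW}\,dp$ to $Qs$ are normal and faithful, and they are semi-finite by Lemma \ref{average}. The algebra $Q$ is invariant under $\sigma^{\overline\psi}\otimes\id$, so the restriction of this flow is the modular group of both. Thus $\Psi_2=\Psi_1(y\,\cdot)$ with $y$ positive and affiliated with $Z(Q)s$.

Choose a non-zero projection $q\in Z(Q)s$ such that $yq\leq q$ or $yq\geq q$. Then $q(1\otimes1_W)=1\otimes1_E$ for a Borel set $E\subseteq W$ of positive measure, and $q(1\otimes1_{lW})=1\otimes1_{lE}$. With $\psi'=\psi\circ\eta_l$ we have
$$\Psi_1(q\rho_K(b))=\psi_E(b),\qquad\Psi_2(q\rho_K(b))=\psi_{lE}(b)=\psi'_E(b).$$
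So either $\psi'_E\leq\psi_E$ or $\psi_E\leq\psi'_E$. One of the two alternatives occurs for arbitrarily small $W$, and Lemma \ref{shrink} gives $\psi'\leq4\psi$ or $\psi\leq4\psi'$. Both weights are extremal, so $l\in L_\psi$.
\end{proof}

\section{Crossed products by locally compact abelian groups}\label{sec5}

We return to $B=A\rtimes_\gamma G$ as in Section \ref{sec3}. Let $\alpha$ be a flow on $A$ commuting with $\gamma$. Let $g\mapsto D_g$ be a strictly continuous map into the $\alpha$-invariant self-adjoint elements of the center of $M(A)$ such that
\begin{equation}\label{cocycle}
D_{g+h}=\gamma_{-h}(D_g)+D_h .
\end{equation}
These data define a flow $\alpha^D$ on $B$ by
$$\alpha^D_t(au_g)=\alpha_t(a)u_ge^{-itD_g}.$$
It commutes with $\widehat\gamma$. The flows in \cite{CT} are those with $\alpha$ trivial. We fix $\beta\in\mathbb R$ and set $\kappa_t=\alpha^D_{-\beta t}$.

For a continuous homomorphism $\theta:\mathbb R\to G$, set
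$$v_t=u_{\theta_t}\exp\Big(i\beta\int_0^tD_{\theta_r}\,dr\Big).$$
Integrating the identity $\gamma_{-\theta_t}(D_{\theta_r})+D_{\theta_t}=D_{\theta_{r+t}}$ over $r\in[0,s]$ shows that $v_s\kappa_s(v_t)=v_{s+t}$. By \eqref{cocycle} we also have $\gamma_{-g}(D_{\theta_r})-D_{\theta_r}+D_g=\gamma_{-\theta_r}(D_g)$, so the flow $\kappa^\theta_t=\Ad v_t\circ\kappa_t$ is given by
\begin{equation}\label{ktheta}
\kappa^\theta_t(a)=\gamma_{\theta_t}(\alpha_{-\beta t}(a)),\qquad
\kappa^\theta_t(u_g)=u_g\exp\Big(i\beta\int_0^t\gamma_{\theta_r}(D_g)\,dr\Big).
\end{equation}
In particular it is fiberwise.

Let $\pi$ be a non-zero non-degenerate representation of $A$, and set $M=\pi(A)''$. We call $\pi$ \emph{$\beta$-admissible} when the following hold.
\begin{itemize}
\item[i)] $\gamma$ extends to a continuous action $\overline\gamma$ on $M$ which is ergodic on the center. We write $\Gamma(\pi)$ for its Connes spectrum, and $H=\Gamma(\pi)^\perp$.
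\item[ii)] There is a continuous unitary representation $w$ of $H$ in $M$ with $\overline\gamma_h=\Ad w_h$ and $\overline\gamma_g(w_h)=w_h$ for $h\in H$, $g\in G$.
\item[iii)] There are a weight $\varphi$ on $M$ and a continuous homomorphism $\theta:\mathbb R\to G$ such that for all $t$ and $g$,
$$\sigma^\varphi_t\circ\pi=\pi\circ\gamma_{\theta_t}\circ\alpha_{-\beta t},\qquad\varphi\circ\overline\gamma_g=\varphi\big(e^{\beta\pi(D_g)}\,\cdot\,\big).$$
\item[iv)] The weight $\varphi\circ(\pi\times w)$ on $A\rtimes H$ is densely defined.
\end{itemize}
Admissibility depends only on the quasi-equivalence class $[\pi]$. By i), the representations satisfying ii) are exactly the products $\xi w$ with $\xi\in\widehat H$, and iv) holds for all of them if it holds for one.

We use the following facts about crossed products. If $\overline\gamma=\Ad U$ on $M$, then $M\rtimes G$ is generated by $M\otimes1$ and the unitaries $U_g\otimes\langle\cdot,g\rangle$ on the tensor product with $L^2(\widehat G)$. The dual action is translation in the second variable, and its fixed point algebra is $M\otimes1$. By the Connes--Takesaki theorem, \cite[\S21]{St}, the Connes spectrum is the kernel of the dual action on the center of $M\rtimes G$. By Landstad's theorem, \cite[\S19]{St}, a von Neumann algebra with a continuous action of $\widehat G$ is generated by its fixed points and any continuous unitary representation $g\mapsto V_g$ in it for which $p$ multiplies $V_g$ by $\langle p,g\rangle$.

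\begin{lemma}\label{transfer}
Let $\rho=\pi\times U$, $N$, $\delta$ and $T$ be as in Section \ref{sec3}, and assume that $N^\delta=\pi(A)''=M$. Set $\overline\gamma=\Ad U|_M$ and $w=U|_H$. For a weight $\varphi$ on $M$, $(\rho,\varphi\circ T)$ is a $\kappa^\theta$-pair if and only if the identities in {\rm iii)} hold. In that case
\begin{equation}\label{Psi}
(D\Psi:D\varphi\circ T)_t=\rho(v_t)^*
\end{equation}
defines a $\kappa$-pair $(\rho,\Psi)$, which is proper if and only if {\rm iv)} holds. Furthermore, $\Psi\circ\delta_l=\chi(l)\Psi$, where $\chi(l)^{it}=\langle l,\theta_t\rangle$.
\end{lemma}
\begin{proof}
The modular group of $\varphi\circ T$ extends $\sigma^\varphi$, and since $T$ commutes with $\Ad U$,
$$\sigma^{\varphi\circ T}_t(U_g)=U_g\,(D\varphi\circ\overline\gamma_g:D\varphi)_t .$$
The first identity in iii) implies that $\pi(\gamma_{\theta_r}(D_g))=\pi(D_g)$, because $\sigma^\varphi$ fixes the center. The first claim now follows from \eqref{ktheta}, and the second from Lemmas \ref{perturb} and \ref{finite}. For the last, note that $\varphi\circ T$ is $\delta$-invariant, so that
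$$(D\Psi\circ\delta_l:D\varphi\circ T)_t=\delta_l^{-1}(\rho(v_t)^*)=\langle l,\theta_t\rangle\rho(v_t)^* .\qedhere$$
\end{proof}

\begin{lemma}\label{forward}
Let $\psi$ be an extremal $\beta$-KMS weight for $\alpha^D$, and write $\pi_\psi=\pi\times U$. Then $\pi$ is $\beta$-admissible, with $w=U|_H$. The stabilizer of $\mathbb R_+\psi$ under $\widehat\gamma$ is $\Gamma(\pi)$, and $\widehat\gamma|_{\Gamma(\pi)}$ extends to a continuous action on $N_\psi$ with fixed point algebra $M$. If $\psi$ is $\Gamma(\pi)$-invariant, we can take $\theta=0$.
\end{lemma}
\begin{proof}
Set $\overline\gamma=\Ad U|_M$. An invariant central element of $M$ is central in the factor $N_\psi$, so i) holds. Apply Theorem \ref{stab} with $K=\widehat G$ and $\eta=\widehat\gamma$. Then $Q=M\rtimes G$, and its center is $1\otimes L^\infty(\widehat G/L_\psi)$. By the Connes--Takesaki theorem, $L_\psi=\Gamma(\pi)$; call this group $L$. For $h\in H=L^\perp$ the function $\langle\cdot,h\rangle$ lies in the center of $Q$. Hence $U_h\otimes1\in Q$, and being fixed by the dual action it lies in $M\otimes1$. This proves ii).

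Write $\psi\circ\widehat\gamma_l=\chi(l)\psi$ for $l\in L$. The homomorphism $\chi$ is lower semi-continuous because $\psi$ is, and hence continuous because $\chi(l)=\chi(-l)^{-1}$. The unitaries $\Lambda_\psi(b)\mapsto\chi(l)^{-1/2}\Lambda_\psi(\widehat\gamma_l(b))$ form a representation of $L$. It is weakly continuous, since the graph of $\Lambda_\psi$ is closed and hence weakly closed. It implements a continuous action $\delta$ on $N_\psi$ extending $\widehat\gamma|_L$. We have $\overline\psi\circ\delta_l=\chi(l)\overline\psi$ by Lemma \ref{basic}, and $N_\psi^\delta=M$ by Lemma \ref{poisson}.

A continuous homomorphism from a closed subgroup of a locally compact abelian group into $\mathbb R$ extends to the whole group, \cite[\S24]{HR}. Applying this to $\log\chi$ we obtain a continuous homomorphism $\theta:\mathbb R\to G$ with $\chi(l)^{it}=\langle l,\theta_t\rangle$ for $l\in L$. When $\chi=1$ we take $\theta=0$. Define $\Psi'$ by $(D\Psi':D\overline\psi)_t=\pi_\psi(v_t)$. Then
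$$(D\Psi'\circ\delta_l:D\overline\psi)_t=\delta_l^{-1}(\pi_\psi(v_t))\chi(l)^{it}=\pi_\psi(v_t),$$
so $\Psi'$ is $\delta$-invariant. For any weight $\varphi_0$ on $M$ the cocycle $(D\Psi':D\varphi_0\circ T)$ is therefore fixed by $\delta$. It lies in $M$ and equals $(D\varphi:D\varphi_0)$ for a weight $\varphi$ on $M$. Thus $\Psi'=\varphi\circ T$. Since $(\pi_\psi,\Psi')$ is a $\kappa^\theta$-pair and \eqref{Psi} gives back $\overline\psi$, Lemma \ref{transfer} yields iii) and iv).
\end{proof}

\begin{lemma}\label{construct}
Let $\pi$ be $\beta$-admissible, with data $w$, $\varphi$ and $\theta$. Let $\rho$ be the representation of $B$ induced from the representation $\pi\times w$ of $A\rtimes H$. Then $N=\rho(B)''$ is a factor, and \eqref{Psi} defines an extremal $\beta$-KMS weight $\Psi\circ\rho$ for $\alpha^D$.
\end{lemma}
\begin{proof}
Set $L=\Gamma(\pi)$. The representation $\rho$ acts on the $L^2(G/H)$-completion of the continuous functions $\zeta:G\to H_\pi$ which have compact support modulo $H$ and satisfy $\zeta(g+h)=w_h^*\zeta(g)$. It is given by
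$$(m\zeta)(g)=\overline\gamma_{-g}(m)\zeta(g),\qquad(U_s\zeta)(g)=\zeta(g-s).$$
The first formula is a faithful normal representation of $M$, which we use to regard $M$ as a subalgebra of $N$. Then $U_h=w_h$ for $h\in H$. Multiplication by the characters $l\in L$ implements an action $\delta$ as in Section \ref{sec3}, and $N^\delta=M$ by Lemma \ref{poisson}. By Lemmas \ref{transfer} and \ref{basic} it remains to show that $N$ is a factor.

Let $t_p$ denote the translation $k\mapsto k(\cdot+p)$ on $L^\infty(\widehat G)$, and set
$$R=\big\{x\in N\vt L^\infty(\widehat G):(\delta_l\otimes\id)(x)=(\id\otimes t_l)(x)\ \text{for all } l\in L\big\}.$$
This algebra is invariant under $\id\otimes t$, with fixed point algebra $N^\delta\otimes1=M\otimes1$, and it contains $U_g\otimes\langle\cdot,g\rangle$. By Landstad's theorem, $R=M\rtimes G$. So $L$ acts trivially on the center of $R$. For $z\in Z(N)$ and $k\in C_c(\widehat G)$ the bounded $\sigma$-weakly continuous function
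$$x(p)=\int_Lk(p+l)\,\delta_{-l}(z)\,dl$$
satisfies $x(p+l)=\delta_l(x(p))$ and lies in the center of $R$. Hence $x(0)$ is fixed by $\delta$. As $k$ is arbitrary, $z\in N^\delta=M$. Thus $z$ is a $\overline\gamma$-invariant central element of $M$, and it is a scalar by i).
\end{proof}

\begin{lemma}\label{unique}
Let $\psi_1,\psi_2$ be extremal $\beta$-KMS weights for $\alpha^D$, with $\pi_{\psi_j}=\pi_j\times U^j$. Assume that there is an isomorphism $\pi_1(A)''\to\pi_2(A)''$ taking $\pi_1$ to $\pi_2$, and $U^1_h$ to $U^2_h$ for all $h\in\Gamma(\pi_1)^\perp$. Then $\psi_1$ and $\psi_2$ are proportional.
\end{lemma}
\begin{proof}
The isomorphism is equivariant, so $\Gamma(\pi_1)=\Gamma(\pi_2)$. We use it to identify the two algebras with $M$, and the two representations of $A\rtimes H$ with $\pi\times w$. Choose $f\in C_c(G,A)$ and $\omega\in M_*^+$ such that the positive functional $b\mapsto\omega((\pi\times w)(R_f(b)))$ on $B$ is non-zero. By Lemma \ref{forward} and \eqref{TR} it equals
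$$b\mapsto\omega\left(T_j(\pi_{\psi_j}(f)^*\pi_{\psi_j}(b)\pi_{\psi_j}(f))\right)$$
for $j=1,2$, where $T_j:N_{\psi_j}\to M$ is the operator valued weight. It is therefore normal in both GNS representations. They are not disjoint, and Lemma \ref{basic} applies.
\end{proof}

For each class $[\pi]$ of $\beta$-admissible representations we fix data $w$, $\varphi$ and $\theta$. For $\xi\in\widehat H$ we let $\psi_{\pi,\xi}$ be the weight which Lemma \ref{construct} associates with $\xi w$, $\varphi$ and $\theta$.

\begin{thm}\label{main}
Let $A$ be a $C^*$-algebra, $G$ a locally compact abelian group and $\beta\in\mathbb R$. Let $X$ be the set of pairs $([\pi],\xi)$, where $\pi$ is $\beta$-admissible and $\xi$ is a character of $H=\Gamma(\pi)^\perp$. The map
$$([\pi],\xi)\mapsto\mathbb R_+\psi_{\pi,\xi}$$
is a bijection from $X$ onto the set of rays of extremal $\beta$-KMS weights for $\alpha^D$. It does not depend on the choice of $\varphi$ and $\theta$. Furthermore,
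\begin{itemize}
\item[a)] $\psi_{\pi,\xi}\circ\widehat\gamma_p$ is proportional to $\psi_{\pi,\xi\cdot p|_H}$ for all $p\in\widehat G$,
\item[b)] $\psi_{\pi,\xi}\circ\widehat\gamma_l=\chi(l)\psi_{\pi,\xi}$ for $l\in\Gamma(\pi)$, where $\chi(l)^{it}=\langle l,\theta_t\rangle$, and
\item[c)] when $\theta=0$ we have for all $f\in C_c(G,A)$ that
$$\psi_{\pi,\xi}(f^*f)=\varphi\Big(\int_H\xi(h)\,\pi\big((f^*f)(h)\big)\,w_h\,dh\Big).$$
\end{itemize}
\end{thm}
\begin{proof}
Let $\psi$ be extremal. By Lemma \ref{forward} the restriction $\pi$ of $\pi_\psi$ to $A$ is admissible and $\pi_\psi(u_h)=\xi(h)w_h$ on $H$ for a unique character $\xi$. This defines a map from extremal rays to $X$, without reference to $\varphi$ and $\theta$. It is injective by Lemma \ref{unique}. By Lemma \ref{construct} and Lemma \ref{basic}\,a) it takes the ray of $\psi_{\pi,\xi}$ to $([\pi],\xi)$. So it is a bijection, and its inverse is the map in the statement. The GNS representation of $\psi\circ\widehat\gamma_p$ is $\pi_\psi\circ\widehat\gamma_p$, which gives a). Part b) is contained in Lemma \ref{transfer}, and c) follows from \eqref{Psum}.
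\end{proof}

When $A$ is separable and $G$ is second countable, the theorem accounts for all KMS weights. Indeed, disintegrate $\pi_\psi$ and $\overline\psi$ over the center of $N_\psi$, cf. \cite[Section VIII.4]{Ta}. Testing on countable dense subsets of $\mathbb R$ and of $\{b\in B_+:\psi(b)<\infty\}$ shows that almost every component is a proper $\kappa$-pair generating a factor. Thus $\psi$ is an integral of extremal KMS weights.

Admissibility takes a simpler form when $\widehat G/\Gamma(\pi)$ is compact.

\begin{cor}\label{discrete}
Assume that $\pi$ satisfies {\rm i)} and {\rm iii)} and that $H=\Gamma(\pi)^\perp$ is discrete. Then {\rm ii)} holds, and {\rm iv)} holds if and only if $\varphi\circ\pi$ is densely defined on $A$.
\end{cor}
\begin{proof}
The dual action gives a faithful ergodic action of the compact group $\widehat H$ on the center of $M\rtimes G$. Every $h\in H$ is therefore an eigenvalue, and its eigenspace is spanned by a unitary $z_h$. Since $\mathbb T$ is divisible we can choose $h\mapsto z_h$ multiplicative. The product of $z_h^*$ with the canonical unitary of $h$ is fixed by the dual action, and these products satisfy ii).

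If $\varphi\circ\pi$ is densely defined, the left ideal generated by $\mathfrak n_{\varphi\circ\pi}$ is dense in $A\rtimes H$, and iv) holds. Assume iv). By Lemma \ref{transfer}, applied as in Lemma \ref{construct}, $\varphi\circ(\pi\times w)$ is a KMS weight whose modular flow is the restriction of $\kappa^\theta$ to $A\rtimes H$. Its average over $\widehat H$ is densely defined by Lemma \ref{average}. This average dominates $\varphi\circ\pi\circ E$, where $E:A\rtimes H\to A$ is the canonical conditional expectation. Hence $\varphi\circ\pi$ is densely defined.
\end{proof}

Suppose that $G$ is discrete, $A$ is unital and $\alpha$ is trivial. Then $\theta=0$, and by Corollary \ref{discrete} the admissible representations are, up to quasi-equivalence, the GNS representations of the conformal trace states satisfying i). These are the extremal conformal traces, by \cite[Lemma 5.6]{CT} and the Radon--Nikodym theorem. So in this case Theorem \ref{main} reduces to \cite[Theorem 6.4]{CT}. The next corollary is the counterpart of \cite[Corollary 6.6]{CT}.

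\begin{cor}
Assume that $A$ is separable and $G$ is second countable. Every $\beta$-KMS weight for $\alpha^D$ is invariant under the dual action if and only if $\Gamma(\pi)=\widehat G$ and $\theta=0$ for every $\beta$-admissible $\pi$.
\end{cor}
\begin{proof}
For extremal weights this is a) and b) of Theorem \ref{main}, and the others are integrals of extremal ones.
\end{proof}

The following completes the correspondence of Kishimoto and Kumjian, \cite{KK}, between KMS states and traces scaled by the dual flow.

\begin{cor}
Let $\gamma$ be a flow on a $C^*$-algebra $A$. The extremal rays of densely defined traces on $A\rtimes_\gamma\mathbb R$ are exhausted, without repetition, by the following list.
\begin{itemize}
\item For each $b\neq0$ and each extremal ray of $b$-KMS weights for $\gamma$: one ray if the associated factor has type $\mathrm{III}_1$, and a circle of rays if it has type $\mathrm{III}_\lambda$ with $0<\lambda<1$.
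\item For each ray of densely defined invariant traces $\tau$ on $A$ such that $\pi_\tau$ satisfies {\rm i)}: one ray if $\Gamma(\pi_\tau)=\mathbb R$, and a circle of rays if $\Gamma(\pi_\tau)\simeq\mathbb Z$.
\item For each class of semi-finite factor representations $\pi$ in which $\gamma$ is implemented by a unitary group $w$ in $\pi(A)''$ with $\Tr\circ(\pi\times w)$ densely defined: a line of rays.
\end{itemize}
\end{cor}
\begin{proof}
Take $\alpha$ trivial and $D=0$, and write $\theta_t=-bt$. If $\Gamma(\pi)\neq0$, then $H$ is discrete. By Corollary \ref{discrete}, admissibility means that i) holds and $\varphi\circ\pi$ is a $\gamma$-invariant $b$-KMS weight for $\gamma$. The number $b$ is determined by $[\pi]$ through b) of Theorem \ref{main}, and then $\varphi$ is determined up to a scalar by i). When $b\neq0$ the action $\overline\gamma$ is a rescaled modular group. So i) says that $M$ is a factor, and $\Gamma(\pi)\neq0$ exactly for the types listed. If $\Gamma(\pi)=0$, then $\overline\gamma$ is inner, $M$ is a factor, and by Lemma \ref{forward} we can take $\theta=0$, which makes $\varphi$ a trace. Conversely, an inner flow on a factor has trivial Connes spectrum.
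\end{proof}

\begin{remark}
Let $C$ be any $C^*$-algebra with a flow and a commuting action of a locally compact abelian group $K$. Set $A=C\rtimes K$, let $G=\widehat K$ act by the dual action, extend the flow canonically to $A$, and take $D=0$. Takai duality identifies $A\rtimes G$ with $C\otimes\mathbb K(L^2(K))$, the flow being trivial on the second factor. The KMS weights on this algebra are the weights $\psi\otimes\Tr$ with $\psi$ a KMS weight on $C$. Thus Theorem \ref{main} also covers twisted crossed products and Fell bundles over $G$, with any flow that commutes with the dual action.
\end{remark}

\begin{example}
The weights $\varphi$ cannot be replaced by densely defined weights on $A$. Let $A=C(\mathbb T)\rtimes\mathbb Z$ be an irrational rotation algebra, let $G=\mathbb T$ act by the dual action, and take the trivial flow. Then $A\rtimes G\simeq C(\mathbb T)\otimes\mathbb K$. Its extremal rays of traces are the points of the circle, and $\widehat G=\mathbb Z$ rotates them freely. So there is one admissible class for each orbit of the rotation. It is the class of the irreducible representation $\pi$ on $\ell^2$ of the orbit, with $H=G$ and $\varphi=\Tr$. Since $A$ is simple and unital, $\varphi\circ\pi$ is infinite on every non-zero positive element. The GNS representation of the unique trace state of $A$ satisfies i) and iii), but it is not admissible and contributes no extremal trace.
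\end{example}

\begin{example}
Commutativity of $G$ cannot be dropped. Let $A$ again be an irrational rotation algebra, with trace state $\tau$ and Weyl unitaries $W_n$, $n\in\mathbb Z^2$. Let $G=\mathbb T^2\rtimes\mathbb Z/2$ act by the gauge action and the flip $W_n\mapsto W_{-n}$. Let $U$ be the canonical representation of $G$ on $H_\tau=\ell^2(\mathbb Z^2)$ and $\varepsilon$ the non-trivial character of $G/\mathbb T^2$. Set
$$\rho_+=\pi_\tau\times U,\qquad\rho_-=\pi_\tau\times\varepsilon U .$$
Each character of $\mathbb T^2$ occurs once in $U$. Hence $\rho_\pm(A\rtimes G)$ consists of compact operators, and a dense subspace of $A\rtimes G$ is mapped to operators of finite rank. The image contains the projection onto the cyclic vector, so it is all of $\mathbb K(H_\tau)$. Thus $\psi_\pm=\Tr\circ\rho_\pm$ are extremal densely defined traces. They are not proportional, since they agree on $A\rtimes\mathbb T^2$ and take the values $1$ and $0$ on the projection $\int_Gu_g\,dg$.

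Let $g\notin\mathbb T^2$, and suppose that $x=\sum_mx_mW_m\in\pi_\tau(A)''$ satisfies $xW_n=\gamma_g(W_n)x$ for all $n$. Then $|x_{m-n}|=|x_{m+n}|$ for all $m,n$, and square summability forces $x=0$. So every element of $G$ which acts on the factor $\pi_\tau(A)''$ by an inner automorphism lies in the open subgroup $\mathbb T^2$. The representations $\rho_\pm$ agree on $A$ and on this subgroup, and yet $\psi_+$ and $\psi_-$ lie on different rays. Lemma \ref{unique}, and with it the parametrization in Theorem \ref{main}, therefore fails for $G$, whichever subgroup of inner automorphisms is put in place of $H$.
\end{example}

\end{document}
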